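\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}

\begin{document}

\title{Three-dimensional geometrization of light bending and the optimal enhancement of dark energy in SdS$_w$ spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The Gaussian deflection angle of a planar light polygon, at distance $r$ from a mass $M$, is known to enhance the relative effect of dark energy on light bending by a factor of order $r/M$. We replace the polygon by a three-dimensional network of light triangles and determine the best possible enhancement. First, we prove that a weighted sum of their Gaussian deflection angles can cancel all external multipoles through degree $n$, while keeping its response to a cosmological constant, if and only if there are at least $n+2$ stations. A pyramid attains this bound, with weights in closed form. Second, we show that in any stationary spacetime such a sum measures the local combination $2\rho+3p$, apart from terms quadratic in the acceleration and rotation of the stations and a controlled remainder. Third, in the SdS$_w$ spacetime with $w\neq-2/3$, we prove that the largest enhancement available to $S$ stations of separation $L$, with no tuning to the position of the mass, is of order $(r/M)\min\{(r/L)^{S-3},\,r/M\}$. For the solar parameters at which a planar patch gains 14 orders of magnitude, six stations gain 29. The absolute signal is nevertheless only about $10^{-30}$ rad for a baseline of one astronomical unit, which corrects an earlier claim of detectability.
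}

\maketitle

\section{Introduction}

The evidence for dark energy comes from cosmological distances. Any local measurement has to find its gravitational field underneath the much stronger field of ordinary masses. The usual model for this problem is the SdS$_w$ metric \cite{HZ,Kiselev},
\begin{equation}\label{eq:sds}
\d S_w^2=-f\,\d t^2+\frac{\d r^2}{f}+r^2(\d\theta^2+\sin^2\!\theta\,\d\phi^2),\qquad
f=1-\frac{2M}{r}-2\Big(\frac{r}{r_o}\Big)^{q},
\end{equation}
where $q=-(3w+1)>0$ and $G=c=1$. A cosmological constant $\Lambda$ corresponds to $w=-1$ and $r_o^2=6/\Lambda$.

Islam \cite{Islam} observed that $\Lambda$ drops out of the orbital equation of light. Rindler and Ishak \cite{RI} pointed out that it remains in measured angles, and its practical relevance has been debated since; see, for example, \cite{Butcher}. The Gauss-Bonnet method of Gibbons and Werner \cite{GW} was carried to finite distances in \cite{Ishihara} and to triangles of laser beams in \cite{Arakida,Sanchez}. Recent refinements include \cite{OP,PO}.

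Zhang \cite{Zhang} defined the \emph{Gaussian deflection angle} of a light polygon as the sum of its external angles minus $2\pi$. He found that the relative contribution of dark energy to this angle exceeds its relative contribution to the usual deflection angle by a factor of order $r/M$, about $10^{14}$ in his solar example. The construction was later extended to stationary spacetimes and to patches with holes \cite{ZZ}. All these measures live on a single two-dimensional surface, and we know of no larger enhancement obtained from them.

In this work, we let the rays leave the surface and ask how far the enhancement can go. The guiding idea comes from gravity gradiometry, where the trace of the tidal tensor is used to reject external masses, as in the proposed tetrahedral formations \cite{Turyshev,Toth}. Those proposals track the relative motion of spacecraft. We use only angles between light rays, and we cancel the multipoles to any prescribed degree with the smallest possible number of stations. The outcome is that the enhancement can be raised from $r/M$ to $(r/M)^2$, and no further unless the measure is tuned to the source.

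The paper is arranged as follows. Section~\ref{sec:2} describes the geometry seen by light. Section~\ref{sec:3} solves the problem of cancelling multipoles. Section~\ref{sec:4} turns this solution into a bending formula for stationary spacetimes. Section~\ref{sec:5} derives the optimal enhancement in the SdS$_w$ spacetime, and section~\ref{sec:6} concludes. Appendices~\ref{app:A}, \ref{app:B} and \ref{app:C} contain the expansion for a single triangle, the closed form of the weights, and a bound for arbitrary functions of the angles.

\section{Optical geometry}\label{sec:2}

Write a stationary metric as
\begin{equation}
\d S^2=-N^2(\d t-\beta_i\,\d x^i)^2+h_{ij}\,\d x^i\d x^j .
\end{equation}
A \emph{station} is an observer at fixed $x^i$. Its projection tensor is $h$, whose covariant derivative we call $D$. With $B=\d\beta$, its acceleration and vorticity are
\[
a_i=D_i\ln N,\qquad \Omega_{ij}=\tfrac12NB_{ij},\qquad \Omega^2=\tfrac12\Omega_{ij}\Omega^{ij}.
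\]
It measures an energy density $\rho$, a stress $p_{ij}$ and a mean pressure $p=h^{ij}p_{ij}/3$. Dark energy is included in these quantities.

The optical metric is $\hat g=N^{-2}h$. By Fermat's principle \cite{LL}, the spatial path of a ray, parametrized by optical length, obeys
\begin{equation}\label{eq:ray}
\hat\nabla_{\dot x}\dot x^i=\hat g^{ij}B_{jk}\dot x^k .
\end{equation}
The metrics $h$ and $\hat g$ give the same angles. However, the rays of a static spacetime are geodesics of $\hat g$, and in general not of $h$. The curvature that governs measured angle sums is therefore that of $\hat g$, as in \cite{GW,Arakida}, rather than that of $h$, which was used in \cite{Zhang}.

Let two stations exchange light in both directions. At each end, we take the direction of the link to be the bisector of the direction in which light is sent and the direction in which the other station is seen. In a static spacetime these two coincide. Three stations form a light triangle $T$ with interior angles $\psi_1,\psi_2,\psi_3$, and its Gaussian deflection angle is
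\begin{equation}
\alpha(T)=\pi-\psi_1-\psi_2-\psi_3 .
\end{equation}

We use two of the stationary Einstein equations \cite[\S95]{LL},
\begin{align}
\frac{D^2N}{N}&=4\pi(\rho+3p)-2\Omega^2,\label{eq:lapse}\\
R_{ij}[h]&=\frac{D_iD_jN}{N}-2\Omega_{ik}\Omega_j{}^k+8\pi p_{ij}+4\pi(\rho-3p)h_{ij},\nonumber
\end{align}
where indices are moved with $h$. The conformal transformation rule reads
\[
\hat R_{ij}=R_{ij}[h]+\frac{D_iD_jN}{N}+\Big(\frac{D^2N}{N}-2a^2\Big)h_{ij}.
\]
Hence the Einstein tensor of $\hat g$ is
\begin{equation}\label{eq:G}
\hat G_{ij}=\frac{2D_iD_jN}{N}-2\Omega_{ik}\Omega_j{}^k+8\pi p_{ij}+\big[a^2+5\Omega^2-8\pi(\rho+3p)\big]h_{ij},
\end{equation}
and one third of its trace is
\begin{equation}\label{eq:K}
\cK\equiv\tfrac13h^{ij}\hat G_{ij}=-\frac{8\pi}{3}(2\rho+3p)+a^2+\frac73\Omega^2 .
\end{equation}

In three dimensions, the plane with unit normal $e$ has sectional curvature $-\hat G_{ij}e^ie^j$. A single small triangle thus feels the tidal term $D_iD_jN$, which is linear in the external masses. The average over orientations, $\cK$, has no such term. Equation~\eqref{eq:K} is a routine local identity. Our task is to realize this average with finitely many triangles of finite size.

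\section{The Newtonian analogy}\label{sec:3}

For masses with a weak static potential $\Phi$, one has $\hat g_{ij}=(1-4\Phi)\delta_{ij}$. To first order, $\alpha(T)=-2\iint_T\Delta_T\Phi$, where $\Delta_T$ is the Laplacian in the plane of $T$. Away from the masses, $\Phi$ is harmonic in three dimensions.

Fix $S$ distinct points $y_1,\dots,y_S\in\mathbb R^3$. Give a real weight $c_T$ to each nondegenerate triangle with vertices among them, subject to
\begin{equation}\label{eq:norm}
\sum_Tc_T\,\mathrm{Area}(T)=1 .
\end{equation}
We call $\cA=\sum_Tc_T\,\alpha(T)$ a \emph{Gaussian measure} on $S$ stations. The planar polygons of \cite{Zhang} are included, up to a factor, by triangulation. Condition~\eqref{eq:norm} says that $\cA$ responds to constant curvature, and so to $\Lambda$, like a triangle of unit area.

The response to masses is described by
\begin{equation}
\cL[\Phi]=\sum_Tc_T\iint_T\Delta_T\Phi,\qquad \cL\big[|y|^2\big]=4 .
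\end{equation}
The \emph{order} of the measure is the largest $n$ such that $\cL$ annihilates every harmonic polynomial of degree at most $n$. It is always at least $1$. If all stations lie in the plane $z=0$, it is exactly $1$, because then $\cL[|y|^2-3z^2]=4$.

\medskip\noindent\textbf{Theorem 1.} \emph{Every Gaussian measure on $S$ stations has order at most $S-2$. For every $S\ge3$ there is one of order $S-2$.}

\subsection{The upper bound}\label{sec:upper}

We reduce moments to sums over vertices, a device familiar from Davis's triangle formula and the moment problem for polytopes \cite{Davis,GLPR}. By the divergence theorem in each triangle,
\begin{equation}\label{eq:edge}
\cL[\Phi]=\sum_{i<j}\big\langle\nu_{ij}\cdot\nabla\Phi\big\rangle_{ij},
\end{equation}
where $\langle\cdot\rangle_{ij}$ is the mean over the segment $y_iy_j$. The real vector $\nu_{ij}=\nu_{ji}$ is a weighted sum of outward normals to that segment, so it is perpendicular to it.

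Let $\zeta\in\mathbb C^3$ satisfy $\zeta\cdot\zeta=0$. Then $F(\zeta\cdot y)$ is harmonic for every polynomial $F$. If the numbers $z_i=\zeta\cdot y_i$ are distinct, integration along each segment gives
\begin{equation}\label{eq:vertex}
\cL[F(\zeta\cdot y)]=\sum_iA_i(\zeta)F(z_i),\qquad
A_i(\zeta)=\sum_{j\ne i}\frac{\nu_{ij}\cdot\zeta}{z_i-z_j}.
\end{equation}
Suppose that $\cL$ annihilates the harmonic polynomials of degree at most $S-1$. A polynomial $F$ of that degree can take arbitrary values at the $S$ points $z_i$, so every $A_i(\zeta)$ vanishes.

Fix a station $y_i$ and a line through it. Choose axes in which the line has direction $e_z$, and take
\[
\zeta=\big(1-\tau^2,\ \ii(1+\tau^2),\ 2\tau\big).
\]
The $z_j$ are distinct for all but finitely many $\tau$. The other stations on the line, $y_j=y_i+s_je_z$, contribute $-(J\cdot\zeta)/(2\tau)$ to $A_i$, where $J=\sum_j\nu_{ij}/s_j$. The remaining terms stay bounded as $\tau\to0$, since a real vector orthogonal to $(1,\ii,0)$ is parallel to $e_z$. Hence $J\cdot(1,\ii,0)=0$. As $J$ is real and perpendicular to $e_z$, we get $J=0$.

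The segments on any one line contribute $\int\mathbf d(s)\cdot\nabla\Phi\,\d s$ to \eqref{eq:edge}. Here $s$ is arc length, and $\mathbf d$ is the sum of $\nu_{jk}/|y_j-y_k|$ over the segments that cover $s$. This is a step function of compact support, and its jump at $y_i$ is $J$. All its jumps vanish, so $\mathbf d=0$ on every line and $\cL=0$. This contradicts $\cL[|y|^2]=4$.

\subsection{The optimal pyramid}\label{sec:pyramid}

For $S=3$, a single triangle has order $1$. For $S\ge4$, put $m=S-1$. Place one station at the apex $e_z$ and the others at
\[
y_k=e(\theta_k),\qquad e(\theta)=(\cos\theta,\sin\theta,0),\qquad\theta_k=2\pi k/m,
\]
with $k$ taken modulo $m$. Let $\sigma_j=\pi j/m$, $s_j=\sin\sigma_j$ and $d_j=\cos\sigma_j$. Define
\begin{gather*}
W[\Phi]=\sum_k\big\langle(e(\theta_k)+e_z)\cdot\nabla\Phi\big\rangle_{\mathrm{apex},k},\\
V_j[\Phi]=\sum_k\langle\partial_z\Phi\rangle_{k,k+j},\qquad
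U_j[\Phi]=\sum_k\big\langle e(\theta_k+\sigma_j)\cdot\nabla\Phi\big\rangle_{k,k+j}.
\end{gather*}
Note that $U_{m-j}=-U_j$.

We first express these through triangles. With $E_j=2s_jU_j$, the divergence theorem gives
\begin{align}
\sum_k\iint_{(k,\,k+j,\,k+j+1)}\Delta_T\Phi&=E_j+E_1-E_{j+1},&&1\le j\le m-2,\label{eq:base}\\
\sum_k\iint_{(\mathrm{apex},\,k,\,k+j)}\Delta_T\Phi&=\frac{2s_j}{\sqrt{1+d_j^2}}\,\big(W-V_j+d_jU_j\big),&&1\le j\le m/2.\label{eq:side}
\end{align}
To check \eqref{eq:side}, take the triangle with vertices $e_z$ and $(d,\pm s,0)$. The outward normals of its sides, multiplied by their lengths, are
\[
\frac{2s\,(d,0,-1)}{\sqrt{1+d^2}}\qquad\text{and}\qquad\frac{\big(-sd,\ \pm(1+d^2),\ s\big)}{\sqrt{1+d^2}} .
\]
Each edge through the apex occurs in two mirror-image terms of the sum. Their azimuthal components cancel, and what remains is $2s(e(\theta_k)+e_z)/\sqrt{1+d^2}$.

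Summing \eqref{eq:base} over $j$ gives $mE_1$. By induction, every $U_j$ is a linear combination of triangle integrals. By \eqref{eq:side}, so is every $W-V_j$, and therefore so is
\begin{equation}\label{eq:L0}
\cL_0=W+\sum_{1\le j\le m/2}v_jV_j+\sum_{1\le j<m/2}u_jU_j
\qquad\text{whenever}\quad\sum_jv_j=-1 .
\end{equation}

We now choose $v_j$ and $u_j$. The functional $\cL_0$ is invariant under rotation by $2\pi/m$. In degrees below $m$, it therefore annihilates every solid harmonic with nonzero azimuthal number. It remains to impose
\[
\cL_0[Z_l]=0\quad(1\le l\le m-1),\qquad Z_l=|y|^lP_l(z/|y|),
\]
where $P_l$ is the Legendre polynomial.

The mean of $|y|^{2i}$ over a chord at distance $d$ from the center of the base is
\[
g_i(d^2)=\int_0^1\big[d^2+(1-d^2)t^2\big]^i\,\d t .
\]
This is a polynomial of degree exactly $i$ in $d^2$. By parity in $z$, we have $U_j[Z_l]=0$ for odd $l$ and $V_j[Z_l]=0$ for even $l$, while
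\begin{align*}
V_j[Z_{2i+1}]&=m\,P'_{2i+1}(0)\,g_i(d_j^2),\\
U_j[Z_{2i+2}]&=m\,(2i+2)\,P_{2i+2}(0)\,d_j\,g_i(d_j^2).
\end{align*}
The odd degrees thus give $\lfloor m/2\rfloor$ equations for as many $v_j$. The even degrees give $\lfloor(m-1)/2\rfloor$ equations for as many $u_j$. The Legendre factors are nonzero, the $d_j^2$ are distinct, and $d_j>0$ for $j<m/2$. Both systems therefore reduce to Vandermonde systems and have unique solutions. (The use of the chords of a regular polygon to determine a polynomial goes back to Marr \cite{Marr}.) The equation for $Z_1=z$ is precisely the condition $\sum_jv_j=-1$ in \eqref{eq:L0}.

Finally, we must check that the response to $\Lambda$ has survived. The polynomial $|y|^2-3z^2$ is harmonic, and $\nabla z^2$ vanishes on the base. Hence
\[
\cL_0\big[|y|^2\big]=3\,W[z^2]=3m\neq0 .
\]
So $\cL=4\cL_0/(3m)$ satisfies \eqref{eq:norm} and has order $m-1=S-2$. This proves Theorem~1.

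\medskip
Appendix~\ref{app:B} gives the solution in closed form. With $\mathsf T_m$ the Chebyshev polynomial,
\begin{equation}\label{eq:weights}
v_j+\ii u_j=\frac{2s_j^2}{m}\,\frac{1-\ii(-1)^j\,\mathsf T_{m-1}(-\ii)}{\ii d_j-1}\qquad(j<m/2).
\end{equation}
For even $m$, the weight $v_{m/2}$ is half of the right-hand side.

For example, five stations have $(v_1,v_2,u_1)=(1,-2,1/\sqrt2)$. The measure is then
\[
\cA=\frac13\Big[\sum_{2\ \mathrm{base}}\alpha+2\sum_{2\ \mathrm{vertical}}\alpha-\frac{\sqrt3}{2}\sum_{4\ \mathrm{lateral}}\alpha\Big],
\]
where the sums run over two halves of the square base, the two vertical triangles on its diagonals, and the four lateral faces. It cancels every quadrupole and octupole field.

\section{Geometrization of light bending in three dimensions}\label{sec:4}

We return to the full theory. Choose a point $o$, rescale $t$ so that $N(o)=1$, and let $x^i$ be Riemann normal coordinates of $\hat g$ on a ball $|x|<R$ about $o$. Take a Gaussian measure of order $n$. Let $\varepsilon$ and $\chi$ be bounds for the field and for the matter inside the ball, in the sense that for all derivatives of order $k\le n+4$,
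\begin{equation}\label{eq:hyp}
\begin{gathered}
R^k|\partial^k(N-1)|,\quad R^k|\partial^k(\hat g_{ij}-\delta_{ij})|,\quad R^{k+1}|\partial^kB_{ij}|\ \le\ \varepsilon,\\
R^{k+2}|\partial^k\rho|,\quad R^{k+2}|\partial^kp_{ij}|\ \le\ \chi .
\end{gathered}
\end{equation}
No symmetry is required, and the sources outside the ball are arbitrary. Place the stations at $x=Ly_i$, join them by the rays close to the coordinate segments, and put $\lambda=L/R$.

\medskip\noindent\textbf{Theorem 2.} \emph{If $n\ge2$, then for sufficiently small $\varepsilon$ and $\lambda$,}
\begin{equation}\label{eq:main}
\cA=L^2\Big[-\frac{8\pi}{3}(2\rho+3p)+a^2+\frac73\Omega^2\Big]_o
+O\big(\varepsilon\lambda^{n+1}+(\varepsilon^2+\chi)\lambda^3\big).
\end{equation}
\emph{The implied constant depends only on the points $y_i$ and the weights $c_T$.}
\medskip

To prove this, we start from the expansion for one triangle, which is derived in appendix~\ref{app:A}:
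\begin{equation}\label{eq:tri}
\alpha(T)=L^2\iint_T\hat G_{ij}(Ly)\,e_T^ie_T^j\,\d^2y+O(\varepsilon^2\lambda^3).
\end{equation}
Here the integral is over the flat triangle in $y$-space, and $e_T$ is its unit normal.

Use units with $R=1$. By \eqref{eq:G} and \eqref{eq:hyp}, the difference $\hat G_{ij}-2\partial_i\partial_jN$ and its first derivatives are $O(\varepsilon^2+\chi)$. By \eqref{eq:lapse}, the Euclidean Laplacian $\Delta N$ and its derivatives up to order $n-2$ are also $O(\varepsilon^2+\chi)$.

For $3\le l\le n$, decompose the homogeneous Taylor term of $N$ of degree $l$ as $N_l=H_l+|x|^2Q_l$, with $H_l$ harmonic. The map $Q\mapsto\Delta(|x|^2Q)$ is invertible on homogeneous polynomials of degree $l-2$. Hence $Q_l$ is determined linearly by $\Delta N_l$, and its coefficients are $O(\varepsilon^2+\chi)$. On the network, the Taylor remainder of $N$ has second derivatives $O(\varepsilon\lambda^{n-1})$. Moreover, the trace-free part of $\hat G_{ij}(o)$ equals $2\partial_i\partial_jH_2$ for a harmonic quadratic $H_2$. With $H=H_2+\dots+H_n$, we obtain
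\[
\hat G_{ij}=\cK(o)\,\delta_{ij}+2\partial_i\partial_jH+O\big(\varepsilon\lambda^{n-1}+(\varepsilon^2+\chi)\lambda\big).
\]

Insert this in \eqref{eq:tri} and sum with the weights $c_T$. The first term gives $L^2\cK(o)$, by \eqref{eq:norm}. Since $H$ is harmonic, $e_T^ie_T^j\partial_i\partial_jH=-\Delta_TH$. The second term therefore gives $-2\cL[H(Ly)]$, which vanishes because the order is $n$. The remainder is the one stated, and Theorem~2 follows.

\medskip
With the pyramid, the term of \eqref{eq:main} that is linear in the external field is $O(\varepsilon\lambda^{S-1})$, compared with $O(\varepsilon\lambda^2)$ for a planar patch. Gravitomagnetic fields give no linear term at all, because each link is used in both directions. Equation~\eqref{eq:tri} also shows that misplacing the stations by at most $\xi L$, with $\xi$ small, adds an error $O(\xi\varepsilon\lambda^2)$.

\section{Local SdS$_w$ effect and its optimal enhancement}\label{sec:5}

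In the metric \eqref{eq:sds}, write
\[
\mu=M/r,\qquad\eta=(r/r_o)^q .
\]
For $w=-1$, the relative correction to the usual deflection angle at impact parameter $r$ is of order $\eta$ \cite{Zhang}. As in that paper, enhancement is counted relative to $\eta$.

\subsection{Planar patches}

In the equatorial plane, the optical metric has curvature $K=ff''/2-f'^2/4$ and area element $rf^{-3/2}\d r\,\d\phi$. For a light polygon that bounds a simply connected patch, the Gauss-Bonnet theorem gives exactly
\begin{equation}\label{eq:planar}
\alpha=\iint\Big[2\mu+q(q-1)\eta+\frac{(\mu-q\eta)^2}{f}\Big]\frac{\d r\,\d\phi}{r\sqrt f}.
\end{equation}
For $w=-1$, the ratio of the dark term to the mass term is $\eta/\mu$. This confirms the order $r/M$ of the enhancement found in \cite{Zhang}.

It does not confirm the absolute size. The example of \cite{Zhang} has $M=M_\odot$ and a patch at $b_0=0.1\,(3M/\Lambda)^{1/3}$. With $\Lambda=1.1\times10^{-52}\,\mathrm{m}^{-2}$, this means
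\begin{equation}\label{eq:numbers}
b_0\simeq3.4\times10^{17}\,\mathrm m,\qquad\mu\simeq4.3\times10^{-15},\qquad\eta\simeq2.2\times10^{-18}.
\end{equation}
The integrand of \eqref{eq:planar} is positive. Its integral over the whole annulus $b_0/2<r<2b_0$ is about $6\pi M/b_0$, which is below $10^{-13}$ rad. No patch in this annulus can therefore reach the value $0.63''\simeq3\times10^{-6}$ rad quoted in \cite{Zhang}.

\subsection{The optimal enhancement}

Let $o$ lie at radius $r$, and from now on put $\lambda=L/r$. Let $\omega$ be the unit vector from $o$ towards the mass, in the frame of the network. A fixed Gaussian measure is then a function $\cA(\mu,\eta,\lambda,\omega)$. We define the dark signal, the mass background and the enhancement by
\begin{gather*}
\cD=\cA(\mu,\eta,\lambda,\omega)-\cA(\mu,0,\lambda,\omega),\\
\cB=\max_\omega|\cA(\mu,0,\lambda,\omega)|,\qquad
\cE=\frac{\max_\omega|\cD|}{\eta\,\cB}.
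\end{gather*}
The weights are fixed and the background is maximized over $\omega$. This expresses the requirement that the measure should reject a mass without being told where it is.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $w<-1/3$, and let $\mu,\eta,\lambda>0$ be sufficiently small.}

\emph{(a) For every Gaussian measure of order $n$ on $S$ stations, there is a constant $C$ such that}
\begin{equation}\label{eq:upper}
\cE\le\frac{C}{\mu\lambda^{n-1}+\mu^2}\le\frac{C}{\mu\lambda^{S-3}+\mu^2}.
\end{equation}

\emph{(b) For the pyramid with $S\ge4$ stations,}
\begin{equation}\label{eq:DB}
\begin{aligned}
\cD&=\eta\lambda^2\big[2w(3w+2)+O(\mu+\eta+\lambda)\big],\\
\cB&=\mu^2\lambda^2\big[1+O(\mu+\lambda)\big]+O(\mu\lambda^{S-1}).
\end{aligned}
\end{equation}
\emph{Hence, for $w\ne-2/3$, the optimal enhancement is, up to factors independent of $\mu$, $\eta$ and $\lambda$,}
\begin{equation}\label{eq:law}
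\cE\asymp\frac rM\,\min\Big\{\Big(\frac rL\Big)^{S-3},\ \frac rM\Big\}.
\end{equation}

We begin the proof with a smoothness property. In units of $r$ and in normal coordinates, the metric depends smoothly on $(\mu,\eta,\omega)$, and it is flat at $\mu=\eta=0$. Thus \eqref{eq:hyp} holds with $R=r/2$, $\varepsilon=O(\mu+\eta)$ and $\chi=O(\eta)$. By the implicit function theorem (appendix~\ref{app:A}), $\cA$ is smooth in all its arguments, including at $\lambda=0$. Equation~\eqref{eq:tri} then gives
\begin{equation}\label{eq:g}
\cA=\lambda^2g(\mu,\eta,\lambda,\omega),\qquad
g\big|_{\lambda=0}=r^2\sum_Tc_T\,\mathrm{Area}(T)\,\hat G_{ij}(o)\,e_T^ie_T^j,
\end{equation}
with $g$ smooth. In particular, $\cD=O(\eta\lambda^2)$ for every measure.

For the metric \eqref{eq:sds}, one has $4\pi r^2\rho=-3w\eta$, $p=w\rho$, $r^2a^2=(\mu-q\eta)^2/f$ and $\Omega=0$. Hence
\begin{equation}\label{eq:Ksds}
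r^2\cK=2w(3w+2)\,\eta+\frac{(\mu-q\eta)^2}{1-2\mu-2\eta}.
\end{equation}

\emph{Proof of (b).} For order at least $2$, we have $g|_{\lambda=0}=r^2\cK$. Smoothness of $g$ gives
\[
\cD=\lambda^2\big[r^2\cK(\mu,\eta)-r^2\cK(\mu,0)+O(\eta\lambda)\big],
\]
which is the first line of \eqref{eq:DB}. The second line is Theorem~2 with $\eta=0$ and $n=S-2$.

\emph{Proof of (a).} We need a lower bound on $\cB$, so set $\eta=0$. To first order in $\mu$,
\[
N=1+\mu-\frac{M}{|x-r\omega|},\qquad\hat G_{ij}=2\partial_i\partial_jN .
\]
Expanding in Legendre polynomials and using \eqref{eq:tri}, we find
\begin{equation}\label{eq:multi}
\cA=2\mu\sum_{l\ge n+1}\lambda^lY_l(\omega)+O(\mu^2\lambda^2),\qquad
Y_l(\omega)=\cL\big[\,|y|^lP_l(\omega\cdot y/|y|)\big].
\end{equation}
Each $Y_l$ is a spherical harmonic of degree $l$. By the addition theorem, it vanishes identically only if $\cL$ annihilates all homogeneous harmonic polynomials of degree $l$. Thus $Y_{n+1}\not\equiv0$. Projecting \eqref{eq:multi} on $Y_{n+1}$ gives positive constants $c_1$ and $C_1$ with
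\begin{equation}\label{eq:low1}
\cB\ge c_1\mu\lambda^{n+1}-C_1\mu^2\lambda^2 .
\end{equation}

Next let $\bar g(\mu,\lambda)$ be the average of $g$ over $\omega$. Every $Y_l$ in \eqref{eq:multi} has zero average. So $\bar g$ and $\partial_\mu\bar g$ both vanish at $\mu=0$, and $\bar g/\mu^2$ is smooth.

At $\lambda=0$, spherical symmetry makes the trace-free part of $\hat G_{ij}(o)$ a multiple of $3\omega_i\omega_j-\delta_{ij}$, which averages to zero. Equations \eqref{eq:norm}, \eqref{eq:g} and \eqref{eq:Ksds} then give $\bar g(\mu,0)=\mu^2/(1-2\mu)$. It follows that $\bar g=\mu^2[1+O(\mu+\lambda)]$, and so
\begin{equation}\label{eq:low2}
\cB\ge\tfrac12\mu^2\lambda^2 .
\end{equation}

Together, \eqref{eq:low1} and \eqref{eq:low2} imply $\cB\ge c\,(\mu\lambda^{n+1}+\mu^2\lambda^2)$ for some $c>0$. With $\cD=O(\eta\lambda^2)$, this is the first inequality in \eqref{eq:upper}. The second follows from Theorem~1, and the proof is complete.

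\subsection{Consequences}

Coplanar stations have $n=1$. By \eqref{eq:upper}, no number of them can improve on the order $r/M$. In three dimensions, each station beyond the third gains a factor $r/L$, until the enhancement saturates at $(r/M)^2$.

The saturation has an exact explanation. Flat spacetime, seen by uniformly accelerated stations, has the optical metric
\[
\frac{\d x^2+\d y^2+\d z^2}{(1+az)^2},
\]
of constant curvature $-a^2$. The static patch of de Sitter spacetime also has a hyperbolic optical metric \cite{GWarnick}, of curvature $-\Lambda/3$. For $a^2=\Lambda/3$ the two are isometric, so no function of the angles can distinguish them. Stations held at rest near a mass have $a\simeq M/r^2$, and this produces the background \eqref{eq:low2}.

Now take the parameters \eqref{eq:numbers}, with $w=-1$ and $L=1\,$AU. Then $\lambda\simeq4.4\times10^{-7}$ and $\lambda^3/\mu\simeq2\times10^{-5}$. Six stations, forming a pentagonal pyramid, already reach saturation:
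\begin{equation}
\cE\simeq2\Big(\frac rM\Big)^2\simeq1\times10^{29}.
\end{equation}
In the planar patch, dark energy is a fraction $\eta/\mu\simeq5\times10^{-4}$ of the solar term. In the pyramid, it exceeds the solar term by a factor $2\eta/\mu^2\simeq2\times10^{11}$.

The distance beyond which dark energy dominates shrinks accordingly. For an equatorial patch it is $(6M/\Lambda)^{1/3}\simeq140\,$pc. For a pyramid with $\lambda^{S-3}\ll\mu$ it is $(3M^2/\Lambda)^{1/4}\simeq3300\,$AU.

These gains come from removing the background. The signal itself is
\[
\cD\simeq\frac{\Lambda L^2}{3}\simeq8\times10^{-31}\ \mathrm{rad}
\]
for $L=1\,$AU, far beyond present astrometry. In addition, any gas or dark matter inside the network contributes to $2\rho+3p$ in \eqref{eq:main}, and we have assumed exactly stationary stations throughout. Our results settle what these angle measures can separate in principle. They do not provide a feasible detection in the Solar System.

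\section{Conclusions}\label{sec:6}

We have extended the Gaussian deflection angle from a surface to a spatial network of light rays.

In section~\ref{sec:3}, we showed that $n+2$ stations are necessary and sufficient to cancel all external multipoles through degree $n$, and we constructed an optimal network for every $n$. In section~\ref{sec:4}, we proved that the resulting angle sum measures $2\rho+3p$, together with the acceleration and vorticity terms, in a stationary spacetime without symmetry. In section~\ref{sec:5}, we obtained matching upper and lower bounds for the enhancement of dark energy in the SdS$_w$ spacetime with $w\ne-2/3$. The factor $r/M$ of \cite{Zhang} is the limit for planar patches, and its square is the limit in three dimensions.

The optimality concerns Gaussian measures with fixed weights. Independent knowledge of the source, or of the acceleration of the stations, could be used to subtract more of the background. For arbitrary differentiable functions of the angles, appendix~\ref{app:C} shows that the attainable order still grows only linearly with $S$. Its exact value, which lies between $S-2$ and $2S-3$, remains open.

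\appendix

\section{A small light triangle}\label{app:A}

We prove \eqref{eq:tri}. Put $x=Ly$ and divide the optical metric by $L^2$. It becomes $\delta_{ij}+\gamma_{ij}(y)$, and the field in \eqref{eq:ray} becomes $b(y)=LB(Ly)$. In normal coordinates, $\gamma$ and its first derivatives vanish at the origin. On a fixed ball containing the network, \eqref{eq:hyp} therefore gives
\[
\|\gamma\|_{C^5}=O(\varepsilon\lambda^2),\qquad
b_0\equiv b(0)=O(\varepsilon\lambda),\qquad
\|b-b_0\|_{C^4}=O(\varepsilon\lambda^2).
\]

A ray from $y_i$ to $y_j$, parametrized at constant speed on $[0,1]$, solves
\[
\ddot y+\Gamma(\dot y,\dot y)=|\dot y|\;b\cdot\dot y
\]
with fixed end points. At $\gamma=b=0$ this is the nondegenerate problem $\ddot y=0$. The implicit function theorem gives a unique solution near the straight segment. It is a $C^4$ function of $(\gamma,b)\in C^5\times C^4$, and it depends smoothly on the parameters of any smooth family of fields.

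\emph{Removal of $b$.} The incoming ray, traced backwards, solves the same problem with $-b$. The direction $t_{ij}(\gamma,b)$ of the bisector at $y_i$, normalized to Euclidean unit length, is thus even in $b$. Taylor's formula gives
\[
t_{ij}(\gamma,b)=t_{ij}(\gamma,0)+Q_{ij}(b_0)+O(\varepsilon^2\lambda^3),
\]
where $Q_{ij}$ is the quadratic term for a constant field in flat space. Indeed, the omitted terms are of orders $\|\gamma\|\|b\|^2$, $\|b\|\|b-b_0\|$ and $\|b\|^4$.

In flat space with constant $b_0$, the ray equation is invariant under $y\mapsto y_i+y_j-y$. This map exchanges the end points and reverses directions, so $Q_{ji}=-Q_{ij}$. Let $\nu$ be the outward unit normal of this side in the plane of $T$. The interior angles at its two ends change by $\nu\cdot Q_{ij}$ and $\nu\cdot Q_{ji}$, up to $O(\varepsilon^3\lambda^4)$. These changes cancel. We may therefore set $b=0$ at a cost $O(\varepsilon^2\lambda^3)$.

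\emph{The geodesic triangle.} For $b=0$, the angle $\alpha(T)$ vanishes at $\gamma=0$. It thus equals its linear term in $\gamma$, up to $O(\varepsilon^2\lambda^4)$.

Tilting a side out of the plane of $T$ changes the angles only at second order. The in-plane components of the linearized geodesic equation involve only the metric induced on that plane. Hence the linear term is the same as for a geodesic triangle of the induced two-dimensional metric. By the Gauss-Bonnet theorem, it is minus the integral over $T$ of the linearized Gaussian curvature.

The second fundamental form of the plane is of first order in $\gamma$. By the Gauss equation, the linearized Gaussian curvature therefore equals the linearized sectional curvature. The latter is $-L^2\hat G_{ij}e_T^ie_T^j+O(\varepsilon^2\lambda^4)$, which proves \eqref{eq:tri}.

\section{Closed form of the weights}\label{app:B}

Apply \eqref{eq:vertex} to $\cL_0$ with $\zeta=(\ii\cos\tau,\ii\sin\tau,1)$ and generic real $\tau$. The apex is mapped to $1$, and the base stations to $z_k=\ii\cos(\theta_k-\tau)$. Put
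\[
\Pi(z)=\prod_k(z-z_k)=\kappa\,\big[\mathsf T_m(-\ii z)-\cos m\tau\big],\qquad\kappa=2^{1-m}\,\ii^m .
\]
The sum in \eqref{eq:vertex} has $m+1$ nodes and vanishes for $\deg F\le m-1$. It is therefore a multiple of the divided difference at these nodes. That is, for some $X(\tau)$,
\[
A_{\mathrm{apex}}=\frac{X}{\Pi(1)},\qquad A_k=\frac{X}{(z_k-1)\,\Pi'(z_k)} .
\]
The definition of $W$ gives directly
\[
A_{\mathrm{apex}}=\sum_k\frac{1+z_k}{1-z_k}=\frac{2\Pi'(1)}{\Pi(1)}-m .
\]
With the identity $(1-x^2)\mathsf T_m'=m(\mathsf T_{m-1}-x\mathsf T_m)$, we obtain
\[
X=\kappa\,m\,\big[\cos m\tau-\ii\,\mathsf T_{m-1}(-\ii)\big].
\]

Now let $\tau\to\theta_k+\sigma_j$. Then $z_k$ and $z_{k+j}$ merge at $\ii d_j$, and $\cos m\tau\to(-1)^j$. By \eqref{eq:vertex}, the product $(z_k-z_{k+j})A_k$ tends to $v_j+\ii u_j$. For $j=m/2$ the limit is $2v_j$, because $V_{m/2}$ counts each diameter twice.

By the divided-difference form, the same limit equals $2X/[(\ii d_j-1)\,\Pi''(\ii d_j)]$. Chebyshev's differential equation gives $\Pi''(\ii d_j)=\kappa m^2(-1)^j/s_j^2$, and \eqref{eq:weights} follows.

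\section{Arbitrary functions of the angles}\label{app:C}

Take any differentiable function of the cosines of the angles between the links of $S$ stations, in the optical metric $(1-4\Phi)\delta_{ij}$. We show that if its first variation in $\Phi$ annihilates the harmonic polynomials of degree at most $2S-2$, then it vanishes for every $\Phi$. This includes $\Phi\propto|y|^2$, which represents the de Sitter optical metric.

To first order, the direction of a link of length $\ell$ changes at its starting point by $2\int_0^\ell(1-s/\ell)\,\nabla_{\!\perp}\Phi\,\d s$. The first variation is thus a sum, over lines, of integrals $\int\mathbf d(s)\cdot\nabla\Phi\,\d s$. Each $\mathbf d$ is transverse, compactly supported and piecewise affine, with breaks only at stations.

For a line with unit direction $t$, let $J_i$ and $J_i'$ be the jumps of $\mathbf d$ and $\mathbf d'$ at $y_i$. Take $\Phi=F'(\zeta\cdot y)$ with $\zeta\cdot\zeta=0$. After two integrations by parts, this line contributes
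\[
\sum_i\Big[\frac{J_i'\cdot\zeta}{(t\cdot\zeta)^2}\,F(z_i)-\frac{J_i\cdot\zeta}{t\cdot\zeta}\,F'(z_i)\Big].
\]
For $\deg F\le2S-1$, Hermite interpolation allows all the values $F(z_i)$ and $F'(z_i)$ to be prescribed independently. The total coefficient of each, summed over the lines, must therefore vanish. The pole argument of section~\ref{sec:upper} then gives $J_i=J_i'=0$ on every line. Hence every $\mathbf d$ is zero, as claimed.

\begin{thebibliography}{99}
\bibitem{HZ} H.-J. He and Z. Zhang, \emph{Direct probe of dark energy through gravitational lensing effect}, JCAP \textbf{08} (2017) 036.
\bibitem{Kiselev} V. V. Kiselev, \emph{Quintessence and black holes}, Class. Quantum Grav. \textbf{20} (2003) 1187.
\bibitem{Islam} J. N. Islam, \emph{The cosmological constant and classical tests of general relativity}, Phys. Lett. A \textbf{97} (1983) 239.
\bibitem{RI} W. Rindler and M. Ishak, \emph{The contribution of the cosmological constant to the relativistic bending of light revisited}, arXiv:0709.2948.
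\bibitem{Butcher} L. M. Butcher, \emph{No practical lensing by Lambda: deflection of light in the Schwarzschild-de Sitter spacetime}, arXiv:1602.02751.
\bibitem{GW} G. W. Gibbons and M. C. Werner, \emph{Applications of the Gauss-Bonnet theorem to gravitational lensing}, Class. Quantum Grav. \textbf{25} (2008) 235009.
\bibitem{Ishihara} A. Ishihara, Y. Suzuki, T. Ono, T. Kitamura and H. Asada, \emph{Gravitational bending angle of light for finite distance and the Gauss-Bonnet theorem}, Phys. Rev. D \textbf{94} (2016) 084015.
\bibitem{Arakida} H. Arakida, \emph{The optical geometry definition of the total deflection angle of a light ray in curved spacetime}, arXiv:2006.13435.
\bibitem{Sanchez} F. C. S\'anchez et al., \emph{Total light bending in non-asymptotically flat black hole spacetimes}, arXiv:2306.12488.
\bibitem{OP} A. \"Ovg\"un and R. C. Pantig, \emph{Boundary-only weak deflection angles from isothermal optical geometry}, arXiv:2601.06864.
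\bibitem{PO} R. C. Pantig and A. \"Ovg\"un, \emph{Reference-renormalized curvature-primitive Gauss-Bonnet formalism for finite-distance weak gravitational lensing in static spherical spacetimes}, arXiv:2604.16807.
\bibitem{Zhang} Z. Zhang, \emph{Geometrization of light bending and its application to SdS$_w$ spacetime}, arXiv:2112.04149.
\bibitem{ZZ} Z. Zhang and R. Zhang, \emph{On the global Gaussian bending measure and its applications in stationary spacetimes}, arXiv:2408.02195.
\bibitem{Turyshev} S. G. Turyshev, S.-w. Chiow and N. Yu, \emph{Searching for new physics in the solar system with tetrahedral spacecraft formations}, arXiv:2404.02096.
\bibitem{Toth} V. T. Toth, \emph{Gravitational anomaly detection using a satellite constellation: analysis and simulation}, arXiv:2308.16459.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{The Classical Theory of Fields}, 4th ed., Pergamon (1975), \S\S88, 95.
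\bibitem{Davis} P. J. Davis, \emph{Triangle formulas in the complex plane}, Math. Comp. \textbf{18} (1964) 569.
\bibitem{GLPR} N. Gravin, J. Lasserre, D. Pasechnik and S. Robins, \emph{The inverse moment problem for convex polytopes}, arXiv:1106.5723.
\bibitem{Marr} R. B. Marr, \emph{On the reconstruction of a function on a circular domain from a sampling of its line integrals}, J. Math. Anal. Appl. \textbf{45} (1974) 357.
\bibitem{GWarnick} G. W. Gibbons and C. M. Warnick, \emph{Universal properties of the near-horizon optical geometry}, arXiv:0809.1571.
\end{thebibliography}

\end{document}
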